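\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\title{A short proof of Genevois's obstruction to proper actions on finite-dimensional CAT(0) cube complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give an elementary proof of a criterion of Genevois which rules out proper actions on finite-dimensional CAT(0) cube complexes for certain groups, including the lamplighter groups over a non-abelian free group. The original proof depends on rank rigidity, on the Tits alternative and on the structure of stabilisers in the Roller boundary. We replace all three by two counting arguments on halfspaces, based on Dilworth's theorem and on Neumann's lemma about coverings by cosets. The criterion is obtained under slightly weaker assumptions.
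\end{abstract}

\tableofcontents

\section{Introduction}

A group may act properly on a CAT(0) cube complex and yet admit no such action in finite dimension. The simplest reason is the presence of free abelian subgroups of unbounded rank, but it is not the only one. If $F$ is a non-trivial finite group, the lamplighter group $F \wr \mathbb{F}_2$ does not even contain $\mathbb{Z}^2$. Nevertheless, Cornulier, Stalder and Valette \cite{CSV}, who constructed a metrically proper action of this group on a CAT(0) cube complex, observed by means of weak amenability that such a complex can never have finite dimension.

\medskip \noindent
Genevois found a cubical explanation of this phenomenon, which applies to many other groups and to all proper actions. Here, an action is \emph{proper} if its vertex stabilisers are finite. His result reads as follows.

\begin{thm}[{\cite[Theorem 1.1]{Gen19}}]\label{intro:Original}
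Suppose that each member $G$ of a collection $\mathcal{C}$ of finitely generated groups has the following properties:
\begin{itemize}
	\item each finite-index subgroup of $G$ contains a member of $\mathcal{C}$;
	\item $[G,G]$ contains a member of $\mathcal{C}$;
	\item $G$ has a non-abelian free subgroup, and it has a (locally finite)-by-(free abelian) subgroup which is $\delta$-normal.
\end{itemize}
Then the members of $\mathcal{C}$ admit no proper action on a CAT(0) cube complex of finite dimension.
\end{thm}

\noindent
A subgroup is called \emph{$\delta$-normal} when any finitely many of its conjugates have an infinite intersection.

\medskip \noindent
The purpose of this note is to give a short proof of Theorem \ref{intro:Original}. The argument needs no free subgroup, and it involves only three conjugates at a time, so that we actually obtain:

\begin{thm}\label{intro:Main}
Theorem \ref{intro:Original} remains true if its third assumption is weakened to:
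\begin{itemize}
	\item $G$ has an amenable subgroup $N$ such that $N \cap aNa^{-1} \cap bNb^{-1}$ is infinite for all $a,b \in G$.
\end{itemize}
\end{thm}

\noindent
The proof in \cite{Gen19}, which is the only earlier one we know of, distinguishes two cases. If the group virtually stabilises a component of the Roller boundary, the dimension is lowered by combining cubical quotients with Caprace's description of the stabilisers of boundary points \cite[Appendix B]{CFI}. Otherwise, the machinery of Caprace and Sageev \cite{CS} provides an essential core, a decomposition into irreducible factors and a contracting isometry of each factor. The Tits alternative and the Double Skewering Lemma then yield, in each factor, three boundary points whose median is a vertex.

\medskip \noindent
We use none of these results. We work instead with \emph{directions}, which are sets of halfspaces generalising the ends of a tree. An invariant mean for $N$ singles out finitely many directions. If all of them had infinite $G$-orbits, Neumann's lemma would give three disjoint translates of this finite set, and a majority vote would show that three conjugates of $N$ have a finite intersection. So $G$ virtually fixes a direction. By counting halfspaces in this direction, we find a member of $\mathcal{C}$ which stabilises a hyperplane, and a hyperplane is a cube complex of smaller dimension.

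\medskip \noindent
Several of these ingredients come from earlier work. Choosing a counterexample of least dimension, and taking a median of three translates, are ideas from \cite{Gen19}; induction on hyperplanes is used in \cite{Sageev, SW}. Our directions are a variant of Hagen's minimal unidirectional boundary sets \cite{Hagen}, and a related notion with the same name, also satisfying a finiteness property, appears in \cite[Lemma 4.29]{Gen21}. Sorting halfspaces according to their measure is a technique from \cite{CFI, Fernos} (see also \cite{DTW} for means), and Dilworth's theorem is applied to halfspaces in \cite{BCGNW}. The morphism of Step 2 is the transfer character of \cite{Cornulier}, and this step is modelled on Caprace's argument in \cite[Appendix B]{CFI}. The simplification comes from two observations: Neumann's lemma can take the place of rank rigidity, and a single direction suffices to lower the dimension.

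\medskip \noindent
For completeness, we recover in the last section the example which motivated the criterion.

\begin{prop}[{\cite[Proposition 1.3]{Gen19}}]\label{intro:Wreath}
If $F \neq \{1\}$ is a finite group, no action of $F \wr \mathbb{F}_2$ on a finite-dimensional CAT(0) cube complex is proper.
\end{prop}

\section{Preliminaries}

\noindent
We identify a CAT(0) cube complex $X$ with its set of vertices, we denote by $d$ the graph metric of its one-skeleton, and we fix a basepoint $o \in X$. Groups act by cubical automorphisms. Each hyperplane partitions $X$ into two \emph{halfspaces}, also called its \emph{sides}, and two hyperplanes are \emph{transverse} when each side of the first meets each side of the second. The only facts about cube complexes that we need are the following; see \cite{Sageev} for the first three and \cite[Corollary II.2.8]{BH} for the last.

\begin{thm}\label{thm:Basic}
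Let $X$ be a CAT(0) cube complex of finite dimension.
\begin{itemize}
	\item Two vertices $x,y$ are separated by exactly $d(x,y)$ hyperplanes.
	\item A family of pairwise transverse hyperplanes has at most $\dim(X)$ members.
	\item A hyperplane is itself a CAT(0) cube complex, of dimension less than $\dim(X)$, whose vertices are the midpoints of the edges that it crosses.
	\item A group acting on $X$ with a bounded orbit stabilises a cube.
\end{itemize}
\end{thm}

\noindent
For a proper action, the stabiliser of a cube is finite, since it virtually fixes the vertices of this cube. Hence subgroups with a bounded orbit are finite, and the stabiliser of a hyperplane acts properly on this hyperplane.

\subsection{Directions}

\noindent
For a set of halfspaces $\mathcal{U}$ and a vertex $x$, we write
$$\mathcal{U}_x := \{ A \in \mathcal{U} \mid x \notin A\}.$$
Only finitely many hyperplanes separate two vertices $x$ and $y$, so the symmetric difference $\mathcal{U}_x \triangle \mathcal{U}_y$ is finite. We call $\mathcal{U}$ \emph{large} if $\mathcal{U}_o$ is infinite; this does not depend on the basepoint. We call $\mathcal{U}$ an \emph{upper set} if every halfspace containing a member of $\mathcal{U}$ is a member of $\mathcal{U}$.

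\begin{definition}
A \emph{direction} of $X$ is a large upper set which is minimal for inclusion among large upper sets.
\end{definition}

\noindent
Automorphisms of $X$ permute its directions. For example, a direction of a tree is the set of all the halfspaces containing a given end, and the standard cubulation of $\mathbb{R}^n$ has $2n$ directions.

\medskip \noindent
Given a vertex $x$ and a halfspace $A$, we also set
$$\ell(x,A) := \# \{ \text{halfspaces } B \mid A \subseteq B, \ x \notin B \}.$$
This number is finite, because all these halfspaces separate $x$ from one fixed vertex of $A$. It is positive exactly when $x \notin A$, and $\ell(gx,gA)=\ell(x,A)$ for every automorphism $g$.

\subsection{Chains, cosets and means}

\noindent
We will apply two classical combinatorial results. In the first one, the poset may be infinite.

\begin{thm}[Dilworth \cite{Dilworth}]\label{thm:Dilworth}
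If every set of pairwise incomparable elements of a poset has size at most $m$, then the poset is a union of at most $m$ chains.
\end{thm}

\begin{lemma}[Neumann \cite{Neumann}]\label{lem:Neumann}
A group cannot be covered by finitely many cosets of subgroups of infinite index.
\end{lemma}

\noindent
A \emph{mean} on a set is a finitely additive probability measure defined on all its subsets, and a group is \emph{amenable} if it carries a left-invariant mean. Finite groups and abelian groups are amenable, and amenability is preserved by directed unions and by extensions \cite{Day}. In particular, (locally finite)-by-(free abelian) groups are amenable.

\section{Proof of the criterion}

\noindent
In this section, we prove Theorems \ref{intro:Original} and \ref{intro:Main}. The first step produces a direction with a finite orbit, and the second one a hyperplane with a finite orbit. Throughout, $X$ denotes a finite-dimensional CAT(0) cube complex.

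\subsection{Step 1: Finding a direction}

\noindent
The amenable subgroup enters the proof only through the following dichotomy.

\begin{prop}\label{prop:Dichotomy}
Let $G$ be a group acting on $X$ and let $N \leq G$ be an amenable subgroup. Either some direction of $X$ has a finite $G$-orbit, or there are $a,b \in G$ such that $N \cap aNa^{-1} \cap bNb^{-1}$ has a bounded orbit in $X$.
\end{prop}

\noindent
We first explain how a mean determines finitely many directions.

\begin{lemma}\label{lem:Mean}
Let $\mu$ be a mean on $X$, and let $\mathcal{S}$ be the upper set of the halfspaces $A$ with $\mu(A) \geq 1/2$. Then $\mathcal{S}$ contains only finitely many directions, and every large upper set $\mathcal{U} \subseteq \mathcal{S}$ contains a direction.
\end{lemma}

\begin{proof}
Let $A_1, \ldots, A_n \in \mathcal{S}_o$ be pairwise incomparable for inclusion. If two of them meet, then their hyperplanes are transverse, since neither halfspace contains the other and both miss $o$. So each vertex lies in at most $\dim(X)$ of the $A_i$, and integrating the sum of their indicator functions gives
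$$n/2 \leq \mu(A_1)+ \cdots + \mu(A_n) \leq \dim(X).$$
By Theorem \ref{thm:Dilworth}, $\mathcal{S}_o$ is therefore a union of finitely many chains. Let $\mathcal{K}^1, \ldots, \mathcal{K}^r$ be the infinite ones, and let $\mathcal{V}^i \subseteq \mathcal{S}$ be the large upper set of the halfspaces which contain a member of $\mathcal{K}^i$.

\medskip \noindent
A large upper set $\mathcal{U} \subseteq \mathcal{S}$ has infinitely many members in some $\mathcal{K}^i$. Any $A \in \mathcal{K}^i$ is contained in at most $\ell(o,A)$ of these members, so it contains one of them, whence $A \in \mathcal{U}$. Thus every large upper set $\mathcal{U} \subseteq \mathcal{S}$ contains one of $\mathcal{V}^1, \ldots, \mathcal{V}^r$. The directions contained in $\mathcal{S}$ are then exactly the minimal elements of this finite list, and both assertions follow.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Dichotomy}.]
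Assume that all directions have infinite $G$-orbits. Pushing an invariant mean of $N$ forward by the map $g \mapsto go$, we get an $N$-invariant mean on $X$. The set $\mathcal{S}$ given by Lemma \ref{lem:Mean} is $N$-invariant, and it contains at least one side of each hyperplane. Let $E$ be the finite set of the directions contained in $\mathcal{S}$.

\medskip \noindent
For any finite set of directions $E'$, the elements $g \in G$ such that $gE \cap E' \neq \emptyset$ form a finite union of cosets of stabilisers of directions. These stabilisers have infinite index, so Lemma \ref{lem:Neumann} provides $g \in G$ with $gE \cap E' = \emptyset$. Applying this to $E'=E$ and then to $E'=E \cup aE$, we find $a,b \in G$ such that $E$, $aE$ and $bE$ are pairwise disjoint. Now consider the majority set
$$\mathcal{M} := (\mathcal{S} \cap a \mathcal{S}) \cup (\mathcal{S} \cap b \mathcal{S}) \cup (a\mathcal{S} \cap b \mathcal{S}).$$
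Each of the three intersections is an upper set which contains no direction. By Lemma~\ref{lem:Mean}, none of them is large, so $\mathcal{M}_o$ is finite. Moreover, each of $\mathcal{S}$, $a\mathcal{S}$, $b\mathcal{S}$ contains a side of any given hyperplane, and two of these three sides coincide. Hence every hyperplane has a side in $\mathcal{M}$.

\medskip \noindent
Let $g \in N \cap aNa^{-1} \cap bNb^{-1}$. Then $g\mathcal{M}=\mathcal{M}$, so $\mathcal{M}_{go}=g\mathcal{M}_o$. A hyperplane separating $o$ from $go$ has a side in $\mathcal{M}$, and this side misses either $o$ or $go$. Therefore
$$d(o,go) \leq |\mathcal{M}_o| + |\mathcal{M}_{go}| = 2 |\mathcal{M}_o|,$$
and this bound does not depend on $g$.
\end{proof}

\subsection{Step 2: Finding a hyperplane}

\noindent
Next, we study the groups which fix a direction.

\begin{prop}\label{prop:Hyperplane}
Let $G$ be a group acting on $X$ and fixing a direction $\mathcal{U}$. Every finitely generated subgroup of $[G,G]$ has a finite-index subgroup which stabilises a hyperplane.
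\end{prop}

\noindent
The minimality of $\mathcal{U}$ is used through the next observation.

\begin{lemma}\label{lem:Deep}
Let $\mathcal{U}$ be a direction and $\mathcal{B} \subseteq \mathcal{U}$ a finite subset. All but finitely many $A \in \mathcal{U}_o$ are contained in every member of $\mathcal{B}$.
\end{lemma}

\begin{proof}
For each $B \in \mathcal{B}$, the set $\{ A \in \mathcal{U} \mid A \not\subseteq B\}$ is an upper set which is contained in $\mathcal{U}$ and omits $B$. By minimality, it is not large.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Hyperplane}.]
For vertices $x$ and $y$, set
$$\beta(x,y) := |\mathcal{U}_x \setminus \mathcal{U}_y| - |\mathcal{U}_y \setminus \mathcal{U}_x|.$$
If $A \in \mathcal{U}$, then $\ell(x,A)$ is the number of members of $\mathcal{U}_x$ containing $A$, since $\mathcal{U}$ is an upper set. So Lemma \ref{lem:Deep}, applied to $\mathcal{B}= \mathcal{U}_x \triangle \mathcal{U}_y$, shows that
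\begin{equation}\label{eq:Shift}
\ell(x,A) - \ell(y,A) = \beta(x,y) \quad \text{for all but finitely many } A \in \mathcal{U}_o.
\end{equation}
As $\mathcal{U}_o$ is infinite, it follows that $\beta(x,y)+\beta(y,z)=\beta(x,z)$ for all $x,y,z$. Since $\beta$ is also $G$-invariant, the map $g \mapsto \beta(go,o)$ is a morphism $G \to \mathbb{Z}$, and so it vanishes on $[G,G]$.

\medskip \noindent
Let $K \leq [G,G]$ be generated by a finite symmetric set $T$. By (\ref{eq:Shift}), there is a finite set $\mathcal{F} \subseteq \mathcal{U}_o$ such that
$$\ell(o,tA) = \ell(t^{-1}o,A) = \ell(o,A) \quad \text{for all } t \in T \text{ and } A \in \mathcal{U}_o \setminus \mathcal{F}.$$
The infinite set $\mathcal{U}_o$ is partitioned by the levels
$$\mathcal{L}^n := \{ A \in \mathcal{U} \mid \ell(o,A)=n \}, \quad n \geq 1.$$
Each $\mathcal{L}^n$ is finite, by Lemma \ref{lem:Deep} applied to any $n+1$ members of $\mathcal{U}_o$. Hence some non-empty level $\mathcal{L}^n$ is disjoint from $\mathcal{F}$, and then $t \mathcal{L}^n \subseteq \mathcal{L}^n$ for every $t \in T$. Thus $K$ permutes a finite non-empty set of halfspaces, and the stabiliser of any one of them is the required subgroup.
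\end{proof}

\subsection{Conclusion}

\noindent
The criterion follows by putting the two steps together.

\begin{proof}[Proof of Theorem \ref{intro:Main}.]
Suppose that the conclusion fails, and choose a proper action of a group $G \in \mathcal{C}$ on a CAT(0) cube complex $X$ with $\dim(X)$ as small as possible. The subgroups $N \cap aNa^{-1} \cap bNb^{-1}$ are infinite, so their orbits are unbounded. By Proposition~\ref{prop:Dichotomy}, a finite-index subgroup of $G$ fixes a direction. This subgroup contains some $G_1 \in \mathcal{C}$, and $[G_1,G_1]$ contains some $G_2 \in \mathcal{C}$. As $G_2$ is finitely generated, Proposition~\ref{prop:Hyperplane} gives a finite-index subgroup of $G_2$ which stabilises a hyperplane $J$. This subgroup contains some $G_3 \in \mathcal{C}$. Then $G_3$ acts properly on the CAT(0) cube complex $J$, although $\dim(J)<\dim(X)$. This contradicts our choice.
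\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:Original}.]
A (locally finite)-by-(free abelian) subgroup is amenable, and any three conjugates of a $\delta$-normal subgroup have an infinite intersection. So Theorem~\ref{intro:Main} applies.
\end{proof}

\section{Application to wreath products}

\noindent
We end by checking the assumptions of the criterion for lamplighter groups. Recall that $F \wr \mathbb{F}_2$ is the semi-direct product of $\bigoplus_{\mathbb{F}_2} F$ with $\mathbb{F}_2$, which shifts the factors.

\begin{proof}[Proof of Proposition \ref{intro:Wreath}.]
Properness passes to subgroups, so we may assume that $F= \mathbb{Z}/p\mathbb{Z}$ with $p$ prime. Then $G := F \wr \mathbb{F}_2$ is equal to $R \rtimes \mathbb{F}_2$, where $\mathbb{F}_2$ acts by left multiplication on its group algebra $R=F[\mathbb{F}_2]$. We apply Theorem \ref{intro:Main} to the collection of the groups isomorphic to $G$. These are finitely generated, and the third assumption holds because $R$ is infinite, abelian and normal.

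\medskip \noindent
Let $H$ be either $[G,G]$ or a finite-index subgroup of $G$. Then $H \cap \mathbb{F}_2$ contains a free subgroup $\Phi$ of rank two, and $H \cap R$ contains an element $v \neq 0$ (for $H=[G,G]$, take $v=s-1$ with $s \in \mathbb{F}_2$ non-trivial). The group algebra of a free group over a field has no zero divisors \cite{Higman}, so the $\Phi$-equivariant map $r \mapsto rv$ is injective on $F[\Phi]$. Consequently, $H$ contains $\langle v, \Phi \rangle \simeq F[\Phi] \rtimes \Phi \simeq G$, which gives the first two assumptions.
\end{proof}

\addcontentsline{toc}{section}{References}

{\footnotesize
\begin{thebibliography}{BCG+09}

\bibitem[BCG+09]{BCGNW}
J.~Brodzki, S.~Campbell, E.~Guentner, G.~Niblo, and N.~Wright.
Property A and CAT(0) cube complexes.
\emph{J. Funct. Anal.}, 256:1408--1431, 2009.

\bibitem[BH99]{BH}
M.~Bridson and A.~Haefliger.
\emph{Metric spaces of non-positive curvature}.
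Springer, 1999.

\bibitem[CFI16]{CFI}
I.~Chatterji, T.~Fern\'os, and A.~Iozzi.
The median class and superrigidity of actions on CAT(0) cube complexes. With an appendix by P.-E.~Caprace.
\emph{J. Topol.}, 9:349--400, 2016.

\bibitem[Cor13]{Cornulier}
Y.~Cornulier.
Group actions with commensurated subsets, wallings and cubings.
arXiv:1302.5982, 2013.

\bibitem[CS11]{CS}
P.-E.~Caprace and M.~Sageev.
Rank rigidity for CAT(0) cube complexes.
\emph{Geom. Funct. Anal.}, 21:851--891, 2011.

\bibitem[CSV08]{CSV}
Y.~Cornulier, Y.~Stalder, and A.~Valette.
Proper actions of lamplighter groups associated with free groups.
\emph{C. R. Math. Acad. Sci. Paris}, 346:173--176, 2008.

\bibitem[Day57]{Day}
M.~Day.
Amenable semigroups.
\emph{Illinois J. Math.}, 1:509--544, 1957.

\bibitem[Dil50]{Dilworth}
R.~Dilworth.
A decomposition theorem for partially ordered sets.
\emph{Ann. of Math.}, 51:161--166, 1950.

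\bibitem[DTW19]{DTW}
B.~Duchesne, R.~Tucker-Drob, and P.~Wesolek.
CAT(0) cube complexes and inner amenability.
arXiv:1903.01596, 2019.

\bibitem[Fer18]{Fernos}
T.~Fern\'os.
The Furstenberg--Poisson boundary and CAT(0) cube complexes.
\emph{Ergodic Theory Dynam. Systems}, 38:2180--2223, 2018.

\bibitem[Gen19]{Gen19}
A.~Genevois.
A note on torsion subgroups of groups acting on finite-dimensional CAT(0) cube complexes.
arXiv:1905.00738, 2019.

\bibitem[Gen21]{Gen21}
A.~Genevois.
Cyclic hyperbolicity in CAT(0) cube complexes.
arXiv:2109.07186, 2021.

\bibitem[Hag13]{Hagen}
M.~Hagen.
The simplicial boundary of a CAT(0) cube complex.
\emph{Algebr. Geom. Topol.}, 13:1299--1367, 2013.

\bibitem[Hig40]{Higman}
G.~Higman.
The units of group-rings.
\emph{Proc. London Math. Soc.}, 46:231--248, 1940.

\bibitem[Neu54]{Neumann}
B.~H.~Neumann.
Groups covered by permutable subsets.
\emph{J. London Math. Soc.}, 29:236--248, 1954.

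\bibitem[Sag95]{Sageev}
M.~Sageev.
Ends of group pairs and non-positively curved cube complexes.
\emph{Proc. London Math. Soc.}, 71:585--617, 1995.

\bibitem[SW05]{SW}
M.~Sageev and D.~Wise.
The Tits alternative for CAT(0) cubical complexes.
\emph{Bull. London Math. Soc.}, 37:706--710, 2005.

\end{thebibliography}
}

\end{document}
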